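\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Glass cutting beyond the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that among any $n$ disjoint segments in the plane, at least $cn^{1/2+\eps}$ can be separated from each other by edge-to-edge straight cuts, for some absolute constants $c,\eps>0$. The square root lower bound of Pach and Tardos in Urrutia's glass cutting problem is therefore not of the right order. The proof encodes the segments by a tiling of a square, and shows that the rows and the columns of this tiling cannot both be optimal selections.
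\end{abstract}

\section{Introduction}

\paragraph{The glass cutting problem.}
Some pairwise disjoint objects are drawn on a sheet of glass. We may cut the sheet in two along a straight line, then cut each piece in the same way, and so on. How many objects can end up intact and in different pieces? Formally, a finite family is \emph{separable} if it has at most one member, or if some line meeting none of its members splits it into two nonempty separable families. Urrutia~\cite{Urr} asked in 1996 whether $n$ disjoint compact convex sets always contain a separable subfamily of linear size.

The answer is positive for axis-parallel squares~\cite{Abed,KP} and, by a recent result of de Berg, Kar, Khan and Kundu~\cite{BKKK}, for fat convex objects. For axis-parallel rectangles and axis-parallel cuts, Gajjala, Raman and Ray~\cite{GRR} have shown that the right order is $n/\log^* n$.

\paragraph{The case of segments.}
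In general the answer is negative. Pach and Tardos~\cite{PT} constructed $n$ disjoint segments whose separable subfamilies have size $O(n^{\log_3 2})$, where $\log_3 2\approx 0.631$. They also proved that any $n$ disjoint segments contain a separable subfamily of size $\Omega(\sqrt n)$. To our knowledge this has remained the best lower bound, and it was not known whether its order is the true one. Our main result is that it is not.

\begin{theorem}\label{thm:main}
There are constants $c,\eps>0$ such that every family of $n$ pairwise disjoint segments in the plane has a separable subfamily of size at least $c\,n^{1/2+\eps}$.
\end{theorem}

We argue by compactness and obtain no numerical value for $\eps$. In particular, the optimal exponent remains unknown (see Section~\ref{sec:discussion}).

\paragraph{Rows and columns.}
At the cost of a polylogarithmic factor, the problem reduces to families that we call \emph{narrow}. A narrow family splits into a lower and an upper part which interfere with each other only on the right, or only on the left. Iterating gives a binary tree with red and blue nodes. We draw this tree as a tiling of a square, with a vertical cut for each red node and a horizontal cut for each blue node. The tiles along a horizontal line then form a separable family, and so do the tiles along a vertical line. One such row or column has at least $\sqrt n$ tiles, which is an instance of the perfection of cographs~\cite{Sei}. Our task is to gain a power of $n$ by mixing the two kinds of selection.

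\paragraph{Ideas of the proof.}
Suppose that the exponent were $1/2$. In a limit of extremal families, we measure what a row yields per unit of width, and what a column yields per unit of height. We show that local improvements can be carried out at a positive proportion of the places where they are available. Zooming in at a typical point, we therefore reach a tiling in which neither rows nor columns can be improved.

The key result, Proposition~\ref{prop:key}, is that no such tiling exists. The optimality of rows forces some tiles to be wide, since otherwise it would pay to cross them vertically. It would then pay a column to cross these tiles horizontally, unless other segments prevent it. We count these obstacles and find that there are too few of them.

Some ingredients are standard. Cuts along the segments themselves are the auto-partitions of Paterson and Yao~\cite{PY}, and we use ultraproducts as in Elek and Szegedy~\cite{ES}. Zooming in on a nearly optimal configuration in order to improve it is a familiar scheme, used for instance by Burago and Kleiner~\cite{BK}.

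\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} introduces narrow families, their tilings and their limits, and ends with the statement of Proposition~\ref{prop:key}. This proposition is proved in Section~\ref{sec:key}, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:main}. Section~\ref{sec:discussion} collects remarks and questions.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Narrow families and their trees}

Segments are closed and have positive length. After a rotation, no segment is vertical and all endpoints have distinct abscissae. We write $[-a(j),b(j)]$ for the projection of the segment $j$ on the horizontal axis. We say that $j$ \emph{hits} $k\neq j$ if the line through $j$ meets $k$. Segments crossing a common vertical line are ordered from bottom to top, and the words \emph{above}, \emph{below} and \emph{between} refer to this order.

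A family of disjoint segments is \emph{narrow} if, for some $x_0<x_1$, all the projections contain $[x_0,x_1]$ and are contained in $(-\infty,x_2]$, where $x_2=x_1+(x_1-x_0)/5$.

\begin{lemma}\label{lem:split}
A narrow family with at least two members can be split into a nonempty lower part and a nonempty upper part so that one of the following holds.
\begin{itemize}
\item (Red split.) No line of the lower part meets a line of the upper part over $(-\infty,x_1]$.
\item (Blue split.) No line of the lower part meets a line of the upper part over $[x_0,x_2]$.
\end{itemize}
\end{lemma}

\begin{proof}
For an interval $I$ of gaps between consecutive segments, let $\alpha(I),\beta(I)>0$ be its total vertical length at $x_0$ and at $x_1$. The two lines bounding $I$ meet to the left of $x_0$ if and only if $\alpha(I)<\beta(I)$. They meet over $(x_1,x_2]$ if and only if $6\beta(I)\le\alpha(I)$. If the lemma fails, the intervals of each kind cover the set $J$ of all gaps. A minimal subcover covers each gap at most twice. Hence $\alpha(J)\le2\beta(J)$ and $6\beta(J)\le2\alpha(J)$, which is impossible.
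\end{proof}

Iterating the lemma gives a binary tree, whose nodes are intervals of the family and whose internal nodes are red or blue. Two segments are \emph{red to each other} if the smallest node containing both is red. Two sets are red to each other if one lies below the other and each segment of one is red to each segment of the other. The same goes for blue. Since nodes are intervals,
\begin{equation}\label{eq:triple}
\text{if $k$ is between $j$ and $i$, $k$ is red to $j$ and $i$ is blue to $j$, then $i$ is blue to $k$.}
\end{equation}

\begin{lemma}\label{lem:block}
Let $j$ be red to $k$. Suppose that $b(j)\ge b(k)$, or that some segment $i$ between $j$ and $k$ is blue to $j$ and has $b(i)\ge b(k)$. Then $j$ does not hit $k$. The same holds with the colours exchanged and $a$ in place of $b$.
\end{lemma}

\begin{proof}
A hit would occur at an abscissa $x\in(x_1,b(k)]$. In the first case, this contradicts the disjointness of $j$ and $k$. In the second case, the lines of $j$ and $i$ do not meet over $[x_1,x]$, and neither do the segments $i$ and $k$. So $i$ is still strictly between the line of $j$ and the segment $k$ at $x$. The other statement is proved in the same way, with $x<x_0$.
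\end{proof}

This is all the geometry that we need about narrow families. From now on, every definition and statement has a red form and a blue form, obtained by exchanging the colours and $b$ with $a$. Later on, one also exchanges horizontal with vertical, widths with heights and rows with columns. We only write the red form.

\begin{definition}
For a set $A$, let $M(A)=\max_{j\in A}b(j)$. The segment attaining it is the \emph{longest} one in $A$.
\begin{itemize}
\item If $j$ is red to $B$, let $\rho(j,B)$ be the maximum of $b(j)$ and of the $b(i)$, for $i$ between $j$ and $B$ and blue to $j$. A set $A$ red to $B$ \emph{spares} $B$ if $\rho(j,B)\ge M(B)$ for all $j\in A$.
\item If the segment $o$ is red to $A$, then $A$ is \emph{clear} of $o$ if $M(A)\le b(o)$ or $A$ spares $\{o\}$. It is clear of a set $\Gamma$ if it is clear of every $o\in\Gamma$.
\item The set $A$ is \emph{$\tau$-early} if $M(A)\le\tau$.
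\item A subset $A$ of a node $Z$ is \emph{$\tau$-sealed upwards in $Z$} if, for every $j\in A$, some $i\in Z$ above $j$ is blue to $j$ and has $b(i)\ge\tau$. Sealed downwards is defined likewise, and \emph{sealed} means sealed in both directions.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:block}, if $A$ spares $B$ then no segment of $A$ hits a segment of $B$. All these properties pass to subsets. A set which is $\tau$-sealed upwards in $Z$ spares every $\tau$-early set lying above $Z$ and red to $Z$.

\begin{lemma}\label{lem:one}
If $o$ is red to the union of some pairwise blue sets, then at most one of these sets is not clear of $o$.
\end{lemma}

\begin{proof}
Among the sets with $M>b(o)$, take the nearest to $o$. Because of its longest segment, the other ones spare $\{o\}$.
\end{proof}

The sets clear of a finite $\Gamma$ fall into $2^{\#\Gamma}$ \emph{types}, according to which alternative holds for each $o$. Inside a set red to all the $o\in\Gamma$, a union of sets of one type is again clear of $\Gamma$.

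\subsection{Cutting orders}

Let $S$ be a family crossing a vertical line, and list its members in some order. We say that $j$ \emph{destroys} $k$ if $j$ is listed before $k$, hits $k$, and no segment between $j$ and $k$ is listed before $j$. Let $\sigma(S)$ be the largest possible number of segments which are not destroyed. Clearly $\sigma$ is increasing in $S$.

The survivors form a separable family. Indeed, the line of the first segment $j$ misses all the other survivors. Two nearby parallel lines separate those above $j$ and those below $j$ from $j$, and we conclude by induction on both sides.

We will often use the following \emph{concatenation rule}. Let $S_1,\dots,S_q$ be disjoint. Call $S_r$ \emph{safe} if, whenever $j\in S_{r'}$ with $r'<r$ hits $k\in S_r$, some segment of $S_1\cup\dots\cup S_{r'-1}$ lies between $j$ and $k$. Concatenating optimal lists gives
\begin{equation}\label{eq:concat}
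\sigma(S_1\cup\dots\cup S_q)\ge\sum_{S_r\text{ safe}}\sigma(S_r).
\end{equation}

\begin{lemma}\label{lem:many}
Let $Z_1,\dots,Z_k$ be pairwise red sets. Suppose that for each $i$ and each set $\Gamma$ of at most one segment red to $Z_i$, some $S\subset Z_i$ clear of $\Gamma$ has $\sigma(S)\ge s$. Then $\sigma(Z_1\cup\dots\cup Z_k)\ge ks/12$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. Group the sets into consecutive pairs. Let $z_r$ be the longest segment of the $r$-th pair, and let $P_r$ be the set of this pair which does not contain it. By symmetry, we may assume that $P_r$ is below $z_r$ for $q\ge k/6$ pairs. We keep only these, numbered from bottom to top.

For $r'<r$, call $z_{r'}$ a \emph{record for $r$} if $r$ is the first index after $r'$ with $b(z_r)>b(z_{r'})$. Each $z_{r'}$ is a record at most once, so at least $q/2$ indices $r$ have at most one record. For these, choose $S_r\subset P_r$ clear of the record, with $\sigma(S_r)\ge s$.

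List the $S_r$ and all the $\{z_r\}$ by decreasing $M$. We check that the $S_r$ are safe. No $z_r$ hits a later $S_{r'}$. Suppose that $j\in S_r$ hits a later $S_{r'}$. If $r'>r$, then $z_r$ lies in between and is listed before $S_r$. If $r'<r$, then $z_{r'},\dots,z_{r-1}$ lie in between. If none of them is listed before $S_r$, the longest one is a record $o$ for $r$ with $M(S_{r'})<b(o)<M(S_r)$. Then $S_r$ spares $\{o\}$, hence $S_{r'}$, a contradiction.
\end{proof}

\subsection{Tilings and limit families}

We associate a rectangle with each node, starting from the unit square. The rectangle of a red node is cut vertically, with the upper child on the right. The rectangle of a blue node is cut horizontally, with the upper child on top. Areas are proportional to cardinalities, which also defines the area $|S|$ of any set. We write $w(Z)$ and $h(Z)$ for the width and height of a node, and we do not distinguish between a node and its rectangle. Disjoint nodes whose interiors meet a common horizontal line are red to each other.

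Now take the ultraproduct of a sequence of narrow families. Its segments, sets, nodes and abscissae $\tau$ are sequences of the corresponding finite objects, so that all sets are internal. The previous definitions and statements transfer. In particular, every nonempty set has a longest segment. We multiply widths, heights and $\sigma$ by three constants depending on the index, and take ultralimits, so that these quantities become elements of $[0,\infty]$.

A \emph{limit family} consists of a node whose limit rectangle is bounded and has positive area, called the \emph{root}, and of a subset $\Omega$ of the root with full area. Unless stated otherwise, a \emph{node} of a limit family is the intersection with $\Omega$ of a descendant of the root with positive limit area. The segments outside $\Omega$ still count in the definition of $\rho$, and may play the role of $o$. We call $\Omega$ \emph{moderate} if it is a finite union of sets on which $\sigma$ is finite, and if for some $c_0>0$,
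\begin{equation}\label{eq:sqrt}
\sigma(S)\ge c_0\sqrt{|S|}\qquad\text{for all }S\subset\Omega.
\end{equation}

A \emph{row} is a finite collection of pairwise red nodes, and a \emph{column} is a finite collection of pairwise blue nodes. We identify them with their unions. The width of a row is the sum of the widths of its nodes, and a row inside $Z$ is \emph{full} if its width is $w(Z)$. For an integrable function $f\ge0$ on the root, the \emph{$f$-value} of a row is
\[ f(\Rr)=\sum_{Z\in\Rr}\frac1{h(Z)}\int_Zf. \]
For $f=1$ this is the width. We call $f$ \emph{red-admissible} if $\sigma(\Rr)\ge f(\Rr)$ for every row $\Rr$.

We will produce rows by \emph{averaging}. If finitely many disjoint nodes inside $Z$ have union $E$, those met by a uniform horizontal line through $Z$ form a row whose mean $f$-value is $h(Z)^{-1}\int_Ef$.

\begin{corollary}\label{cor:many}
\begin{enumerate}[(i)]
\item Under~\eqref{eq:sqrt}, a union of $k$ pairwise red sets of area at least $\mu$ has $\sigma\ge c_0k\sqrt\mu/17$.
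\item Let $f$ be blue-admissible. Consider $k$ pairwise red columns, each of $f$-value at least $\eta$ and made of nodes of $f$-value at most $\eta/3$. Then their union has $\sigma\ge k\eta/36$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:many}. For (i), both $\{b\le b(o)\}$ and $\{b>b(o)\}$ are clear of $o$. For (ii), remove one node by Lemma~\ref{lem:one} and keep the better of the two types.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\Omega$ be moderate and $\eps>0$. There is $K$ such that, for all small $s$, the nodes with both sides in $[s/K,s]$ cover the root up to area $\eps$.
\end{lemma}

\begin{proof}
Let $L\ge1$. In the finite families, let $E_s$ be the union of all the nodes with $h>s$ and $w\le s/L$. Fix $S$ with $\sigma(S)<\infty$, and give each maximal such node $Z$ the weight $|Z\cap S|/h(Z)\le s/L$. On some horizontal line the total weight is at least $|E_s\cap S|/h(\Omega)$. Group consecutive nodes of this line into batches of weight between $s/L$ and $2s/L$, leaving out less than $s/L$. The batches are pairwise red, and each meets $S$ in area at least $s^2/L$. By Corollary~\ref{cor:many}(i), there are $O(\sqrt L/s)$ of them. Summing over finitely many $S$, we get $|E_s|=O(L^{-1/2})$ uniformly in $s\le1$. The same holds for the set $E'_s$ defined with $w$ and $h$ exchanged.

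Consider a segment outside $E_s\cup E'_s\cup E_{s/L}\cup E'_{s/L}$. Its own tile has vanishing area, so both sides of this tile are at most $s$. Let $Z$ be its largest ancestor with this property. The parent of $Z$ has one side larger than $s$ and shares the other one with $Z$. The shared side thus exceeds $s/L$, and then the other side of $Z$ exceeds $s/L^2$. Take $K=L^2$ with $L$ large.
\end{proof}

In particular, almost every point lies in arbitrarily small nodes.

\begin{lemma}\label{lem:seal}
Let $Z$ be a node of a moderate limit family.
\begin{enumerate}[(i)]
\item For every $\tau$, almost every point of $Z$ lies in a node which is $\tau$-early or $\tau$-sealed in $Z$.
\item Let $\mathcal T$ be a finite set of abscissae and let $f\ge0$ be integrable. We can find pairwise red nodes in $Z$ and a row in each of them, called a \emph{strand}, with the following properties. The total $f$-value of the strands is at least $f(\{Z\})$, up to an arbitrarily small loss. For each $\tau\in\mathcal T$, each strand is $\tau$-early or $\tau$-sealed in its own node.
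\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_\tau$ be the closed set of points which are interior to no $\tau$-early node. By Fubini's theorem, almost every $p\in F_\tau\cap Z$ has a point of $F_\tau\cap Z$ vertically above it and another one below it, all three being interior to arbitrarily small nodes. Small nodes around these points are pairwise blue and have $M>\tau$. So the middle one is $\tau$-sealed in $Z$, which proves (i).

For (ii), take the maximal nodes given by Lemma~\ref{lem:small} inside $Z$, with $s$ small. By the Lebesgue density theorem, all of them except a small total area are, for each $\tau\in\mathcal T$, either $\tau$-early or almost covered by $F_\tau$. By the first paragraph, each such node is almost covered by finitely many disjoint nodes which are sealed in it for all the $\tau$ of the second kind. We conclude by averaging.
\end{proof}

We can now say what it means that rows cannot be improved.

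\begin{definition}
A \emph{red move} in a set $D$ is a pair $(S,\Rr)$, where $S\subset D$ is nonempty and $\Rr$ is a possibly empty row in $D$, such that each $Z\in\Rr$ is red to $S$ and either spares $S$ or is spared by $S$. A node $G$ is \emph{red-tight} if there is a finite set $\Gamma$ of segments red to $G$ such that
\[ \sigma(S)+w(\Rr)\le w(G) \]
for every red move $(S,\Rr)$ in $G$ with $S$ clear of $\Gamma$.
\end{definition}

\begin{proposition}\label{prop:key}
Consider a limit family which satisfies~\eqref{eq:sqrt} and in which the constant $1$ is both red-admissible and blue-admissible. If the root is blue-tight, then no node is red-tight.
\end{proposition}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Throughout this section we suppose that the root is blue-tight, with a finite set $\Gamma'$, and that some node $G$ is red-tight.

\paragraph{Rough idea of the proof.}
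Think of the segments of $\Gamma$ and $\Gamma'$ as obstacles. As we go down the tree, siblings create new obstacles, while Lemma~\ref{lem:one} removes old ones. We show that a red node with no red obstacle has a wide child, and that a wide blue node needs at least two blue obstacles. Following wide nodes with as few blue obstacles as possible, we find that they become arbitrarily wide. A fixed number of obstacles cannot protect them.

\subsection{A locally finite tree}

The values $a(o)$ for $o\in\Gamma'$ cut $\Omega$ into finitely many sets clear of $\Gamma'$. Each has $\sigma\le h(\Omega)$, so $\Omega$ is moderate.

\begin{lemma}\label{lem:finite}
For each $\eta>0$, the size of a collection of pairwise red nodes of height at least $\eta$ is bounded. So is the size of a collection of pairwise blue nodes of width at least $\eta$.
\end{lemma}

\begin{proof}
By the blue form of Lemma~\ref{lem:seal}(i), almost every point lies in arbitrarily small nodes clear of $\Gamma'$. By averaging, a node of height at least $\eta$ contains a column of such nodes, all of one type, with height at least $\eta/2^{\#\Gamma'+1}$. A union of columns of one type has $\sigma\le h(\Omega)$, so Corollary~\ref{cor:many}(ii) bounds their number. The second claim is proved in the same way with rows.
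\end{proof}

Call a node \emph{splitting} if both its children have positive area. A long nested chain of splitting nodes contains many of one colour, and their children off the chain are pairwise of this colour. By Lemma~\ref{lem:finite}, only finitely many splitting nodes have area at least a given $\eta$. The last common ancestor of two disjoint nodes is splitting. Hence every node contains a largest splitting node, which has the same rectangle.

The splitting nodes thus form a binary tree, whose monochromatic components are finite by Lemma~\ref{lem:finite}. Contracting each component to its top gives a tree $\TT$, whose elements we call \emph{vertices}. Colours alternate in $\TT$. Each vertex has finitely many children, at least two, and they tile it. The children of a red vertex have the same height as their parent, and those of a blue vertex have the same width. Let $\delta_D$ be the largest side of a vertex of depth $D$. Then $\delta_D\to0$, since otherwise K\"onig's lemma gives an infinite branch contradicting Lemma~\ref{lem:finite}.

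\subsection{Contexts and duality}

The \emph{size} of a row is its width, and the size of a column is its height. For a set $S$, let $\nu(S)$ be the supremum of the total size of $\Aa$ and $\Bb$, where each of $\Aa,\Bb$ is a row or a column in $S$, they are disjoint, and no segment of $\Aa$ hits a segment of $\Bb$. By~\eqref{eq:concat} and admissibility, $\nu\le\sigma$.

A subset $S$ of a node $v$ is \emph{capped in $v$} if $\nu(S')+w(\Rr)\le w(v)$ for every red move $(S',\Rr)$ in $v$ with $S'\subset S$. In particular $\nu(S)\le w(v)$. A \emph{context} of $v$ is a finite set $\Gamma$ of segments red to $v$ such that all the subsets of $v$ clear of $\Gamma$ are capped in $v$. Let $g(v)$ be the smallest size of a context, and let $g'(v)$ be its blue counterpart. Thus $g(v)=0$ means that $v$ is capped in itself.

\begin{lemma}\label{lem:inherit}
Let $v$ be a vertex with $k$ children, let $X$ be one of them, and let $S\subset X$ be capped in $v$.
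\begin{enumerate}[(i)]
\item If $v$ is blue, then $S$ is capped in $X$. Moreover, the sum of $g$ over the children of $v$ is at most $g(v)$.
\item If $v$ is red, then $S$ is capped in $X$ provided that each sibling of $X$ contains a full row which spares $S$ or is spared by $S$. Moreover, $g(X)\le g(v)+k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $w(X)=w(v)$, and by Lemma~\ref{lem:one} each element of a context of $v$ is needed for at most one child.

In (ii), add the given rows to $\Rr$. For the last claim, take in each sibling the child $P$ nearest to $X$, and add its longest segment $o$ to the context. If $S$ spares $\{o\}$, it spares $P$. If $M(S)\le b(o)$, any other child of this sibling spares $S$.
\end{proof}

Up to a null set, $G$ is a union of siblings of $\TT$, and the lemma applies to it with the same proof. So $g$ and $g'$ are finite on all the vertices contained in $G$.

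Fix a large depth $D$, and consider full rows made of vertices of depth $D$. For a vertex $X$, let $e(X)$ be the least $\tau$ such that $X$ has a $\tau$-early full row. Let $T^+(X)$, $T^-(X)$ and $T^\circ(X)$ be the largest $\tau$ such that $X$ has a full row which is $\tau$-sealed in $X$ upwards, downwards and in both directions respectively.

\begin{lemma}\label{lem:dual}
The vertex $X$ contains an $e(X)$-sealed column of height at least $h(X)-2\delta_D$. For each $T\in\{T^+(X),T^-(X),T^\circ(X)\}$, it contains a $T$-early column of height at least $h(X)-2\delta_D$.
\end{lemma}

\begin{proof}
If some vertices of depth $D$ are marked, then $X$ has a full row of marked vertices or a full column of unmarked ones. This is the minimax theorem for a game tree, and is immediate by induction.

First mark the vertices with $M<e(X)$. We get a full column whose members have $M\ge e(X)$, and we remove its top and bottom members. Next mark the vertices which are $\tau$-sealed, in the relevant sense, for some $\tau>T$. We get a full unmarked column. At most two of its members have $M>T$, since the middle one of three would be marked.
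\end{proof}

\begin{lemma}\label{lem:two}
If two different children of a blue vertex $X$ contain full rows of vertices $\Rr$ and $\Rr'$, then $\nu(\Rr\cup\Rr')>w(X)$.
\end{lemma}

\begin{proof}
All notions in this proof are the blue ones. Let $Z\in\Rr\cup\Rr'$ have the largest value $T$ of $T^\circ$, say $Z\in\Rr$. Let $\Aa$ be a full column which is $T$-sealed in $Z$. By Lemma~\ref{lem:dual}, there is a $T$-early row $\Bb$ inside $\Rr'$ of width at least $w(X)-2\delta_D\#\Rr'$. Since $\Aa$ spares $\Bb$, we have $\nu(\Rr\cup\Rr')\ge h(Z)+w(\Bb)$. This exceeds $w(X)$ for $D$ large.
\end{proof}

\subsection{Vertices with few obstacles}

A vertex $v$ is \emph{red-pinned at $t$} if its $t$-early subsets and its $t$-sealed subsets are all capped in $v$. If $g(v)\le1$, then $v$ is red-pinned. By Lemma~\ref{lem:inherit}(i), the children of a red-pinned blue vertex are red-pinned at the same $t$.

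\begin{lemma}\label{lem:pinned}
A red vertex $v$ which is red-pinned satisfies $h(v)<w(v)$.
\end{lemma}

\begin{proof}
\emph{Step 1. If a red vertex $v$ is pinned at $t$ and $h(v)\ge w(v)$, then each child has a $t$-early full row and a $t$-sealed full row.} Take $D$ so large that $h(v)-2\delta_D$ exceeds the width of every child. Let $X$ be the child with the largest $e(X)$, and suppose $e(X)>t$. The sealed column of Lemma~\ref{lem:dual} is capped in $v$ and spares a full row of each sibling. So it is capped in $X$, although its height exceeds $w(X)$. This is impossible.

Similarly, let $X$ have the smallest $T^\circ(X)$, and suppose $T^\circ(X)<t$. Its early column is capped in $v$ and is spared by a full row of each sibling, which gives the same contradiction. This proves Step 1. By Lemma~\ref{lem:inherit}(ii), it follows that all the children of $v$ are pinned at $t$.

\emph{Step 2. A blue vertex $X$ which is red-pinned at $t$ has $h(X)<2w(X)$.} For each child $P$, let $\alpha_P$ and $\beta_P$ be the suprema of the heights of the $t$-early and of the $t$-sealed columns of $P$. Since $X$ is pinned, $\sum\alpha_P\le w(X)$ and $\sum\beta_P\le w(X)$. In a column, all members but two are $t$-early or $t$-sealed, so $\alpha_P+\beta_P\ge h(P)$. If $P$ has neither a $t$-early nor a $t$-sealed full row of vertices, then Lemma~\ref{lem:dual} gives $\alpha_P=\beta_P=h(P)$.

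Suppose $h(X)\ge2w(X)$. By the above, each child has a full row of at least one of the two kinds. By Lemma~\ref{lem:two}, each kind occurs in at most one child. So there are two children, with one kind each. But the taller child has $h\ge w$, so it has both kinds by Step 1. This proves Step 2.

Finally, if $h(v)\ge w(v)$, then the narrowest child of $v$ is pinned by Step 1 and contradicts Step 2.
\end{proof}

Let $U$ be a red vertex. Let $T_U$ be the minimum of the $T^+(X)$, over the children $X$ other than the top one, and of the $T^-(X)$, over the children other than the bottom one. Then every child has a full row which is $T_U$-sealed in the direction of any given sibling. Let $Y$ be a child attaining the minimum. By symmetry, we always assume that $T_U=T^+(Y)$. The bottom child of $Y$ is sealed upwards by the longest segment of any other child, so
\begin{equation}\label{eq:special}
e(Y)\le M(P)\le T_U\qquad\text{for every child $P$ of $Y$ other than the bottom one.}
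\end{equation}

\begin{lemma}\label{lem:exists}
Some red vertex contained in $G$ has $g=0$.
\end{lemma}

\begin{proof}
Take a vertex $v\subset G$ and a minimal context $\Gamma$ of $v$. For each $o\in\Gamma$, there is a $b(o)$-early node in $v$. Indeed, otherwise Lemma~\ref{lem:seal}(i) and averaging allow us to replace the $\Aa$ and $\Bb$ in the definition of $\nu$ by subsets of almost the same size which are $b(o)$-sealed in $v$. These are clear of $o$, so $o$ could be removed from $\Gamma$.

By Lemma~\ref{lem:inherit}(i), it is enough to find a vertex of either colour with $g=0$, so assume $\Gamma\neq\emptyset$. Let $\tau=\min_\Gamma b$ and let $Z\subset v$ be a $\tau$-early vertex. We walk from $v$ to $Z$, keeping the $\tau$-early part of the current vertex capped in it. This property holds at $v$. It is preserved when we leave a blue vertex, or a red vertex $U$ with $T_U\ge\tau$. If we reach $Z$, then $g(Z)=0$. If we meet a red vertex $U$ with $T_U<\tau$, then the $T_U$-early part of its child $Y$ is capped in $Y$. By~\eqref{eq:special}, the top child of $Y$ then has $g=0$.
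\end{proof}

\begin{lemma}\label{lem:free}
Let $U$ be a red vertex with $g(U)=0$.
\begin{enumerate}[(i)]
\item Some child $Y$ of $U$ has $w(Y)\ge h(Y)$ and exactly two children, at least one of which has $g=0$.
\item If all the other children of $U$ have $w<h$, then they are red-pinned. If moreover $U$ has only two children, then both children of $Y$ have $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $D$ so large that every child of $U$ with $w\ge h-2\delta_D$ has $w\ge h$, and let $Y$ be as above. Its $T_U$-early part is capped in $Y$, so Lemma~\ref{lem:dual} gives $w(Y)\ge h(Y)$. By~\eqref{eq:special}, this part contains all the children of $Y$ except the bottom one. They have $g=0$, and there is only one of them by Lemma~\ref{lem:two}. This proves (i).

In a child of $U$ with the largest value of $e$, the sealed column of Lemma~\ref{lem:dual} is capped. This child therefore has $w\ge h$, so under the assumption of (ii) it is $Y$. By~\eqref{eq:special}, every child of $U$ has a $T_U$-early full row. Together with the definition of $T_U$, this shows that every child is red-pinned at $T_U$.

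If $Y$ has a single sibling $X$, then $X$ is above $Y$. The bottom child of $Y$ is $M(P)$-sealed upwards, where $P$ is the top child, and $M(P)\ge e(Y)\ge e(X)$. So it spares a full row of $X$, and it has $g=0$.
\end{proof}

\subsection{Counting the obstacles}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Call a blue vertex in $G$ \emph{special} if it has the properties of $Y$ in Lemma~\ref{lem:free}(i). Special vertices exist by Lemmas~\ref{lem:exists} and~\ref{lem:free}. Let $m<\infty$ be the minimum of $g'$ over them.

Let $U$ be a child with $g(U)=0$ of a special vertex with $g'=m$, and let $Y$ be the special child of $U$ given by Lemma~\ref{lem:free}. By the blue form of Lemma~\ref{lem:inherit}, we have $g'(U)\le m+1$, and the values of $g'$ on the children of $U$ sum to at most $m+1$. Since $g'(Y)\ge m$, each sibling $X$ of $Y$ has $g'(X)\le1$. By the blue form of Lemma~\ref{lem:pinned},
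\begin{equation}\label{eq:tall}
w(X)<h(X).
\end{equation}
By Lemma~\ref{lem:free}(ii), $X$ is red-pinned, and so are its children. By Lemma~\ref{lem:pinned}, all these children have $h<w$. The blue form of Lemma~\ref{lem:free}(i) then shows that $g'(X)\ne0$. Consequently, $Y$ has exactly one sibling and $g'(Y)=m$. By Lemma~\ref{lem:free}(ii) again, both children of $Y$ have $g=0$.

We can therefore repeat the argument with $U$ replaced by the child $U_1$ of $Y$ of smaller height. It has a special child $Y_1$ with $g'(Y_1)=m$, whose only sibling satisfies~\eqref{eq:tall}. Hence
\[ \frac{w(Y_1)}{h(Y_1)}>\frac{w(U_1)}{h(U_1)}-1\ge2\,\frac{w(Y)}{h(Y)}-1. \]
Since $w(Y)\ge h(Y)$, iterating gives vertices $Y_r$ with $g'(Y_r)=m$ and $w(Y_r)/h(Y_r)\to\infty$.

On the other hand, take a full row of depth $D$ in $Y_r$ and a blue context of size $m$. By the blue form of Lemma~\ref{lem:one}, all but $m$ members of the row are clear of this context. Those of one type have total width at most $h(Y_r)$. Letting $D\to\infty$, we get $w(Y_r)\le2^mh(Y_r)$, a contradiction.
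\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{Reduction to narrow families}

Theorem~\ref{thm:main} follows from the next statement, which is proved in the rest of the section.

\begin{proposition}\label{prop:narrow}
There are $c>0$ and $\gamma\in(1/2,1)$ such that $\sigma(F)\ge c\,(\#F)^\gamma$ for every narrow family $F$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=1+\log_2n$. From at most $n$ closed intervals, one can keep a proportion $1/L$ and divide them into groups, so that each group has a common point and intervals of different groups are disjoint. To see this, pick a point with at most half of the intervals entirely on either side, and form a group with the intervals containing it. Then recurse on both sides, and keep the best level of the recursion.

Apply this to the projections of the segments. The groups are separated by vertical lines. In a given group, put the origin in the interior of all the projections. Up to a reflection, at least half of the segments have $0<b\le a$. Apply the same fact to their intervals $[b,a]$. In each subgroup we have $b\le\tau\le a$ for some $\tau$. We keep at least a fifth of the subgroup by requiring $b\in((i-1)\tau/5,i\tau/5]$ for a suitable $i$. What remains is narrow, with $x_0=-\tau$ and $x_1=(i-1)\tau/5$.

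Of two subgroups of a group, one has all its projections inside those of the other, so its segments are not hit by the other. By~\eqref{eq:concat}, the values of $\sigma$ on the subgroups add up. Since $x\mapsto x^\gamma$ is subadditive, we obtain a separable family of size at least $c\,(n/(10L^2))^\gamma$. Any $\eps<\gamma-1/2$ is therefore suitable.
\end{proof}

\subsection{Zooming in on an extremal family}

We need to perform many moves at once. The following lemma, proved in Section~\ref{sec:simul}, makes this possible.

\begin{lemma}\label{lem:simul}
In a moderate limit family, let $f$ be red-admissible and let $Q_1,\dots,Q_k$ be blue nodes which are pairwise red. Let $G_i^-$ and $G_i^+$ be nonempty subsets of the lower and upper child of $Q_i$, and let $D_i$ be the one with the smaller value of $M$. Suppose that:
\begin{itemize}
\item each $G_i^\pm$ contains a row which is red to its longest segment and has $f$-value at least $v_i\ge0$;
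\item for $i$ in some set $I$, and for every set $\Gamma$ of at most $\ell$ segments red to $Q_i$, there is a red move $(S,\Rr)$ in $D_i$ with $S$ clear of $\Gamma$ and $\sigma(S)+f(\Rr)\ge v_i+u_i$, where $0\le u_i\le u$.
\end{itemize}
Then for every $\theta\in(0,1/3)$,
\[ \sigma(Q_1\cup\dots\cup Q_k)\ge(1-4\theta^4)\sum_{i=1}^kv_i+\theta^3\Big(\sum_{i\in I}u_i-\frac{2ku}{\ell}\Big). \]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
Suppose that the proposition fails. For each $n$, take a narrow family $F_n$ of minimal size such that $\sigma(F_n)<(\#F_n)^{1/2+1/n}/n$. Then $\#F_n\to\infty$. Divide $\sigma$ by the right-hand side and pass to the ultraproduct. We get a limit family whose root is the unit square, with $\sigma\le1$. By minimality, it satisfies $\sigma(S)\ge\sqrt{|S|}$, so it is moderate. Every admissible function has integral at most $1$. We set $\delta=1/20$.

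\paragraph{A first admissible function.}
Let $B_s$ be the union of the nodes of Lemma~\ref{lem:small}, for $\eps=\delta/2$. For any row $\Rr$ and small $s$, averaging gives a row inside $\Rr$ made of at least $\one_{B_s}(\Rr)/s$ of these nodes. By Corollary~\ref{cor:many}(i), we have $\sigma(\Rr)\ge2c_1\one_{B_s}(\Rr)$ for a constant $c_1>0$, and similarly for columns. Let $A$ be the set where some weak limit of the $\one_{B_s}$ is at least $1/2$. Then $A$ has area at least $1-\delta$, and $c_1\one_A$ is admissible for both colours.

\paragraph{Straddling nodes.}
Let $p$ be a uniform point of the square. When $p+(0,s)$ is also in the square, let $Q_s(p)$ be the last common ancestor of two small nodes around $p$ and $p+(0,s)$. It is a blue node of height at least $s$. When $p$ moves along a horizontal line, the distinct nodes $Q_s(p)$ are pairwise red.

Call $Q_s(p)$ \emph{$K$-regular} if it and its two children have all their sides in $[s/K,Ks]$. Apply Lemma~\ref{lem:small} at scale $s/2$ and at a large multiple of $s$. This shows that, for $K$ large, $Q_s(p)$ is $K$-regular with probability arbitrarily close to $1$, uniformly in small $s$. We fix $K$ so that this probability is at least $1-\delta$. We then fix $\ell$ so that $\kappa:=216K/(c_1\ell)\le\delta/2$.

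\paragraph{A nearly optimal function.}
Let $N\ge1$ and $\theta=\delta/(16N)$, and let $\eps>0$ satisfy $(3+1/c_1)\eps<\delta\theta^3/(4N)$. Among the red-admissible functions vanishing outside $A$, choose $f$ whose integral is within $\eps$ of the supremum.

Let $Q$ be a blue node with two children of positive area, and let $\lambda(Q)$ be the mean of $f$ over $Q$. Call $Q$ \emph{smooth} if $A$ covers at least half of $Q$ and the mean of $|f-\lambda(Q)|$ over each child is at most $\eps^2$. By regularity and the Lebesgue differentiation theorem, as $s\to0$,
\begin{equation}\label{eq:leb}
\one_{\{Q_s(p)\text{ is smooth}\}}\to\one_A(p)\quad\text{and}\quad\lambda(Q_s(p))\to f(p)\quad\text{in probability.}
\end{equation}

We trim each child of a smooth $Q$ as follows. Cover a proportion $1-\eps^2$ of it by finitely many disjoint nodes of width at most $\eps w(Q)$. Call a horizontal line \emph{typical} if the nodes that it meets have total width at least $(1-\eps)w(Q)$ and $|f-\lambda(Q)|$-value at most $\eps w(Q)$. By Markov's inequality, a proportion at least $1-2\eps$ of the lines are typical. We keep the nodes that meet a typical line.

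The trimmed child covers a proportion at least $1-3\eps$ of the child. Its longest segment lies in a node on a typical line, and the other nodes of this line form a row of $f$-value at least
\[ v(Q)=\big((1-2\eps)\lambda(Q)-\eps\big)_+\,w(Q). \]
Let $D(Q)$ be the trimmed child with the smaller value of $M$. We call $Q$ \emph{improvable} if, for every set $\Gamma$ of at most $\ell$ segments red to $Q$, there is a red move $(S,\Rr)$ in $D(Q)$ with $S$ clear of $\Gamma$ and
\[ \sigma(S)+f(\Rr)\ge(\lambda(Q)+1/N)\,w(Q). \]

\paragraph{Few nodes are improvable.}
Let $J_s$ be the set of $p\in A$ such that $Q_s(p)$ is $K$-regular, smooth and improvable. We claim that $J_s$ has area at most $\delta$ for all small $s$. Otherwise, along some sequence $s\to0$, the functions $\one_{J_s}$ have a weak limit $\varphi$ with $\int\varphi\ge\delta$.

Fix a row $\Rr$. In each $Z\in\Rr$, pick a uniform horizontal line, and collect the smooth nodes $Q_s(p)\subset Z$ for $p$ on this line. By averaging, each of them contains a column of arbitrarily small nodes with $c_1\one_A$-value at least $c_1s/3$. By Corollary~\ref{cor:many}(ii), their number $k$ is at most $108\,\sigma(\Rr)/(c_1s)$.

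Apply Lemma~\ref{lem:simul} to these nodes and their trimmed children. We let $I$ index the $K$-regular improvable nodes, with $u_i=w(Q_i)/N$ and $u=Ks/N$, so that $2ku/\ell\le\kappa\sigma(\Rr)/N$. Take expectations and let $s\to0$. By~\eqref{eq:leb}, Fatou's lemma and the bound $\one_A(\Rr)\le\sigma(\Rr)/c_1$, we get
\[ \Big(1+\frac{\eps}{c_1}+\frac{\kappa\theta^3}N\Big)\sigma(\Rr)\ge(1-4\theta^4-2\eps)f(\Rr)+\frac{\theta^3}N\varphi(\Rr). \]
This holds for every row. Dividing by the factor on the left, we obtain a red-admissible function $\tilde f$ vanishing outside $A$. Since $\int f\le1$ and $\int\tilde f\le1$,
\[ \int\tilde f-\int f\ge\frac{(\delta-\kappa)\theta^3}N-4\theta^4-\Big(2+\frac1{c_1}\Big)\eps>\eps. \]
This contradicts the choice of $f$ and proves the claim.

Call $Q_s(p)$ \emph{saturated} if it is $K$-regular, smooth and not improvable. For small $s$, this has probability at least $1-4\delta$. For a saturated $Q$, there is a set $\Gamma$ of at most $\ell$ segments which allows no improving move. The values of $b$ on $\Gamma$ cut $D(Q)$ into at most $\ell+1$ sets clear of $\Gamma$. Applying $\sigma(S)\ge\sqrt{|S|}$ to the largest one shows that, for large $N$, the mean $\lambda(Q)$ is bounded below by a positive constant independent of $N$.

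\paragraph{The second limit.}
The blue form of this construction gives a function $f'$ and red nodes $Q'_s(p)$ straddling $p$ and $p+(s,0)$. Put $s'=\delta s/K$. For $s$ small, depending on $N$, the following hold together with probability at least $1-17\delta>0$:
\begin{itemize}
\item $Q'_s(p)$, $Q_{s'}(p)$ and $Q_{s'}(p+(s,0))$ are saturated;
\item the last two nodes lie in the two children of $Q'_s(p)$;
\item $f(p),f'(p)\le1/\delta$, and $|f-f(p)|$ and $|f'-f'(p)|$ have mean at most $1/N$ over $Q'_s(p)$.
\end{itemize}
For the second point, note that given $Q'_s(p)$, the ordinate of $p$ is uniform in its vertical range.

Fix such $s$ and $p$. Let $H_N$ be the child of $Q'_s(p)$ containing $D(Q'_s(p))$. Let $Q$ be the saturated blue node found in $H_N$, and let $G_N$ be the child of $Q$ containing $D(Q)$. By Lemma~\ref{lem:small}, there is a finite union of nodes $\Omega_N\subset D(Q'_s(p))$ with $\Omega_N\cap G_N\subset D(Q)$, which covers a proportion $1-O(\eps)$ of $H_N$.

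Multiply widths by $f(p)/s$, heights by $f'(p)/s$ and $\sigma$ by $1/s$, and take the ultraproduct over $N$. An ultraproduct of ultraproducts is again an ultraproduct. The numbers $f(p)$ and $f'(p)$ are bounded away from $0$ and $\infty$, and $K$ and $\ell$ do not depend on $N$. So $(\Omega_N)$ is a limit family with root $(H_N)$, it satisfies~\eqref{eq:sqrt}, and $G=(G_N)$ is one of its nodes.

By averaging, the $N$-th term of any node $Z$ of this family contains a row, made of whole nodes inside $\Omega_N$, whose rescaled $f$-value is at least $w(Z)-o(1)$. The same holds for columns and $f'$. It follows that the constant $1$ is admissible for both colours. Substituting these rows for the nodes of a red move in $G$ gives a red move in $D(Q)$. Since $Q$ is not improvable and $\lambda(Q)-f(p)\to0$, the node $G$ is red-tight. In the same way, the root is blue-tight. This contradicts Proposition~\ref{prop:key}.
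\end{proof}

\subsection{Performing many moves at once}\label{sec:simul}

\begin{proof}[Proof of Lemma~\ref{lem:simul}]
We protect each move by two long segments, select the moves at random, and then exhibit a cutting order.

\paragraph{Preparation.}
Number the $Q_i$ from bottom to top. Let $z_i^\pm$ be the longest segment of $G_i^\pm$, and let $t_i=M(D_i)$. Call $i$ a \emph{record for $m$} if $m$ is the index nearest to $i$, on one of the two sides, with $t_m>t_i$. Each index is a record at most twice. After removing at most $2k/\ell$ indices from $I$, every $m\in I$ has at most $\ell$ records $i$. Let $\Gamma_m$ consist of the longest segments of the corresponding $D_i$, and fix a move $(S_m,\Rr_m)$ as in the statement, with $S_m$ clear of $\Gamma_m$.

Let $m^-<m<m^+$ be the nearest indices on both sides with $t_{m^\pm}>M(S_m)$. We use dummy indices $0$ and $k+1$ if needed. For a set $B$ red to $S_m$, put
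\[ \tau_m(B)=\min\Big(M(S_m),\ \min_{j\in S_m}\rho(j,B)\Big). \]
This does not decrease as $B$ moves away from $S_m$, and it is the same for all the subsets of a node red to $S_m$. We have
\begin{equation}\label{eq:between}
t_i\le\tau_m(Q_i)\qquad\text{for }m^-<i<m^+,\ i\ne m.
\end{equation}
Indeed, the largest $t$ from $m$ (excluded) to $i$ (included) is attained at a record. It equals $b(o)$ for some $o\in\Gamma_m$ with $b(o)<M(S_m)$, and so $S_m$ spares $\{o\}$.

Consider the given rows in the $G_i^\pm$ and the rows $\Rr_m$. Let $\mathcal T$ consist of all the $M(S_m)$ and all the $\tau_m(Z)$, for the nodes $Z$ of these rows which are red to $S_m$. We replace each node of these rows by strands, as in Lemma~\ref{lem:seal}(ii). The loss of value is arbitrarily small and we ignore it.

\paragraph{A random selection.}
Give each index, dummies included, an independent state: $+$, $-$ or \emph{active} with probability $\theta$ each, and \emph{idle} otherwise. An index $m\in I$ is \emph{executed} if it is active, $m^+$ has state $+$ and $m^-$ has state $-$. This has probability $\theta^3$. For an executed $m$, select $S_m$ and the strands of $\Rr_m$. For an index $i$ in state $\pm$, select the strands of the row of $G_i^\pm$. For any other $i$, select the strands of the row of $D_i$.

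The \emph{guards} of an executed $m$ are $z^-_{m^-}$ and $z^+_{m^+}$, a dummy guard being placed beyond all the segments. The guards have $b>M(S_m)$ and are red to every selected set. We say that $m$ \emph{claims} a selected strand $B$ if $B$ lies between its guards and
\[ \tau_m(B)<M(B)\le M(S_m). \]
Discard every strand of $Q_i$ claimed by some $m$ with $i\notin\{m^-,m,m^+\}$. By~\eqref{eq:between}, this only happens when $i$ has state $\pm$. It also forces $m$ to be the index nearest to $i$, on its side, with $t_m\ge M(B)$. So a given strand has at most two candidates $m$, and their execution is independent of the state of $i$. It is therefore discarded with conditional probability at most $2\theta^3$.

Add up the $\sigma(S_m)$ for the executed $m$ and the $f$-values of the remaining strands. The expectation of this sum is at least $(1-4\theta^4)\sum v_i+\theta^3\sum_{i\in I}u_i$. Fix an outcome in which the sum is at least this large.

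A remaining strand $B$ claimed by $m$ spares $S_m$. If it comes from $Z\in\Rr_m$, this is because $S_m$ does not spare $Z$. If it comes from $G^+_{m^+}$, this is because $z^-_{m^+}$ is blue to it, lies in between and has $b>M(S_m)$. The case of $m^-$ is symmetric.

\paragraph{The cutting order.}
Assign each claimed strand to the claiming index with the largest $M(S_m)$. For each executed $m$, form three consecutive sets, all with label $M(S_m)$: its guards, the union of its assigned strands, and $S_m$. Label each unclaimed strand $B$ by the least element of $\mathcal T\cup\{\infty\}$ which is at least $M(B)$, and merge the unclaimed strands with the same label into one set.

List all these sets by decreasing label, with the unclaimed strands last in case of equality, and keep only the first occurrence of each guard. A union of strands is a row and $f$ is red-admissible. By~\eqref{eq:concat}, it remains to show that all the sets other than the guards are safe. Note that for such a set, $M$ is at most the label.

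A guard hits no later selected segment, because it is longer. An unclaimed strand is $\tau$-sealed in its node for every later label $\tau$, so it hits no later selected segment either.

Now fix an executed $m$. The sets beyond its guards are protected by them. Let $C$ be a strand or a set $S_{m'}$ which lies between the guards and is listed after $S_m$. Then
\[ M(C)\le\tau_m(C), \]
because $C$ is not claimed by $m$ in the first case, and by~\eqref{eq:between} in the second. Hence $S_m$ spares $C$. Let $B$ be a strand assigned to $m$. We know that $B$ spares $S_m$, and we check that it spares $C$.
\begin{itemize}
\item If $B$ and $C$ are on opposite sides of $S_m$, this follows from $M(C)\le M(S_m)$.
\item If $M(C)\le\tau_m(B)$, it holds because $B$ is $\tau_m(B)$-sealed in its node.
\item Otherwise, $B$ and $C$ are on the same side and $\tau_m(B)<M(C)\le\tau_m(C)$. So $B$ lies between $S_m$ and $C$, and some $j\in S_m$ has $\rho(j,B)<M(C)\le\rho(j,C)$. There is thus a segment $i$ between $B$ and $C$ which is blue to $j$ and has $b(i)\ge M(C)$. By~\eqref{eq:triple}, it is blue to all of $B$, so $B$ spares $C$.
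\end{itemize}
This completes the proof.
\end{proof}

\section{Discussion of the result}\label{sec:discussion}

\paragraph{The value of the exponent.}
Let $\gamma_*$ be the supremum of the $\gamma$ such that any $n$ disjoint segments have a separable subfamily of size $\Omega(n^\gamma)$. Theorem~\ref{thm:main} and the construction of~\cite{PT} give
\[ \tfrac12<\gamma_*\le\log_32. \]
Our proof passes to a limit twice, and we expect that a quantitative version would only give a very small gain over $1/2$. Finding $\gamma_*$ seems to require a different method. By Section~\ref{sec:main}, lower bounds can be sought among narrow families, where Lemmas~\ref{lem:split} and~\ref{lem:block} turn the question into one about trees.

\paragraph{Convex sets.}
For arbitrary disjoint convex sets, Pach and Tardos~\cite{PT} proved a lower bound of order $n^{1/3}$. It is natural to try to extend our argument by cutting along the chord which joins the leftmost and rightmost points of each set. The difficulty lies in Lemma~\ref{lem:split}: a line may meet a convex set on the side where it misses its chord. We do not know whether Theorem~\ref{thm:main} holds in this generality.

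\begin{thebibliography}{10}

\bibitem{Abed}
F.~Abed, P.~Chalermsook, J.~Correa, A.~Karrenbauer, P.~P\'erez-Lantero, J.~A. Soto and A.~Wiese, \emph{On guillotine cutting sequences}, APPROX/RANDOM 2015, LIPIcs 40, 1--19.

\bibitem{BKKK}
M.~de Berg, D.~Kar, A.~Khan and R.~Kundu, \emph{On linear-size guillotine-separable subsets of fat convex objects, disks, and squares}, arXiv:2607.24147 (2026).

\bibitem{BK}
D.~Burago and B.~Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. 8 (1998), 273--282.

\bibitem{ES}
G.~Elek and B.~Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. 231 (2012), 1731--1772.

\bibitem{GRR}
R.~Gajjala, R.~Raman and S.~Ray, \emph{Guillotine cuts for rectangle packings and independent sets}, arXiv:2612.06102 (2026).

\bibitem{KP}
A.~Khan and M.~R. Pittu, \emph{On guillotine separability of squares and rectangles}, APPROX/RANDOM 2020, LIPIcs 176, 47:1--47:22.

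\bibitem{PT}
J.~Pach and G.~Tardos, \emph{Cutting glass}, Discrete Comput. Geom. 24 (2000), 481--495.

\bibitem{PY}
M.~S. Paterson and F.~F. Yao, \emph{Efficient binary space partitions for hidden-surface removal and solid modeling}, Discrete Comput. Geom. 5 (1990), 485--503.

\bibitem{Sei}
D.~Seinsche, \emph{On a property of the class of $n$-colorable graphs}, J. Combin. Theory Ser. B 16 (1974), 191--193.

\bibitem{Urr}
J.~Urrutia, problem presented at ACCOTA '96, Taxco, Mexico, 1996.

\end{thebibliography}
\end{document}
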